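\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript\\
\vskip .8in
{\Large \bf Instantons and Proton Stability\\[4pt] in Teravolt Unification}
\end{center}

\vskip .6in
\begin{abstract}
In abelian quiver models which unify at a few TeV, a generalized baryon number $B$ has been invoked to make the proton stable. But $B$ can be anomalous under each $SU(3)$ node separately. With three families, either a $Z_9$ subgroup survives and forbids proton decay exactly, or nothing survives beyond the center of color. The $SU(3)^{12}$ model is of the second kind. We prove that in any abelian quiver with $n$ nodes, $c$ of them color nodes, the $Z_9$ requires $n\le (c+3)^2/4$. With lowest-order matching this rules it out for all weakly coupled teravolt unification in this class. We also construct three-family quivers which do have the $Z_9$. They include examples with teravolt coupling ratios, and an infinite series with $n=(c^2-1)/8$, so the exponent in the bound is optimal.
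\end{abstract}
\end{titlepage}

The conformality approach \cite{PHF1998,Vafa} embeds the standard model in an orbifold of ${\cal N}=4$ Yang--Mills theory with gauge group $SU(3)^n$. Three-family models have been found for $n=7$ \cite{Z7}, for $n=8,9$ \cite{CF} and for $n=12$ \cite{Z12}, the last with unification near 4 TeV. At so low a scale the proton needs a symmetry to protect it. Frampton \cite{PHF2006} observed that baryon number extends to the scalars of these theories, and expected as a result that the proton cannot decay in the absence of gravity. The argument, reviewed in \cite{FK}, is a perturbative one.

Instantons violate baryon number \cite{tHooft}, and when a product group breaks to its diagonal subgroup they can do so by a single unit. This has been studied for family-dependent $SU(2)$ factors \cite{MTW,FPR}, most recently by Davighi and Pesut \cite{DP}, and for $Sp(6)$ by Koren, Martin and Sesma \cite{KMS}. It is also known that an anomaly-free discrete remnant of baryon number can stabilize the proton \cite{IR,BGW,DGP}, and that node rephasings of a quiver leave discrete remnants \cite{GRW,BLP}. We use these ideas to decide when the conclusion of \cite{PHF2006} holds beyond perturbation theory. There are three results:

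\begin{itemize}
\item An exact criterion for $B$ to protect the proton in any abelian quiver. The $SU(3)^{12}$ model fails it.

\item A bound which every quiver meeting the criterion must obey. At 4 TeV it requires at least 28 color nodes, and hence strong coupling.

\item An infinite class of three-family quivers which meet the criterion. Their protecting symmetry can be gauged, which extends the protection to gravitational effects.
\end{itemize}

Let $\Gamma$ be any abelian group of order $n$, with four elements $A_\mu$ whose sum is zero, and put $a_i=A_i+A_4$ for $i=1,2,3$. There is an $SU(3)$ at each node $j\in\Gamma$. The left-handed fermions and the complex scalars are respectively
\begin{equation}
\sum_{j,\mu}\,(3_j,3^*_{j+A_\mu}),\qquad\qquad \sum_{j,i}\,(3_j,3^*_{j+a_i}).
\end{equation}
Call two nodes \emph{linked} if they differ by some $\pm a_i$. The nodes are divided into color, weak and hypercharge sets $C$, $W$, $H$, of sizes $c$, $w$, $h$. We impose only the usual requirements \cite{FK}:

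\begin{itemize}
\item Each of $C$, $W$, $H$ is connected by links, so that it can break to a diagonal $SU(3)$.
\item Some link joins $W$ to $H$, so that there is a $(1,3,3^*)$ scalar to continue the breaking to the standard model.
\item The net fermion content is $3[(3,3^*,1)+(1,3,3^*)+(3^*,1,3)]$.
\end{itemize}

Let $f$ be the function equal to 1 on $C$ and 0 elsewhere. The assignment of \cite{PHF2006} gives a field in $(3_j,3^*_k)$ the baryon number
\begin{equation}
B=\tfrac13\,[f(j)-f(k)].
\end{equation}
The orbifold interactions conserve $B$ because they are traces around closed paths. The color-preserving vacuum values have $B=0$. As in \cite{PHF2006}, the relevant operators which break conformal invariance are taken to conserve $B$.

Consider a unit instanton in the single factor $SU(3)_j$. Each bifundamental fermion which begins or ends at $j$ has three zero modes. Adding their baryon numbers, the 't~Hooft vertex carries
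\begin{equation}
d_j=\sum_{\mu=1}^4\,[f(j-A_\mu)-f(j+A_\mu)].
\label{d}
\end{equation}
Instanton numbers $k_j$ therefore give $\Delta B=\sum_j k_jd_j$. The rotation $e^{3i\theta B}$ preserves the measure if and only if $3\theta d_j$ is a multiple of $2\pi$ for every $j$. The surviving group is thus $Z_{3\nu}$, where $\nu$ is the greatest common divisor of the $d_j$. Summing (\ref{d}) over $W$ counts the $(3,3^*,1)$'s minus the $(3^*,3,1)$'s, so
\begin{equation}
\sum_{j\in W}d_j=3 .
\label{fam}
\end{equation}
Hence $\nu$ is 1 or 3.

If $\nu=1$, the surviving $Z_3$ is only the center of $SU(3)_C$, and there are instanton sectors with $\Delta B=1$. If $\nu=3$, the exact symmetry $e^{2\pi iB/3}$ generates a $Z_9$ and conserves $B$ modulo 3. With the new colored states heavy, nothing lighter than the proton carries $B$, and the proton is stable at any coupling. This is the criterion:

\medskip
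\noindent\emph{Baryon number protects the proton nonperturbatively if and only if every $d_j$ is divisible by 3.}
\medskip

The model of \cite{Z12} has $\Gamma=Z_{12}$, $A_\mu=(1,2,3,6)$, $C=\{0,3\}$ and $W=\{1,4,5,6,7\}$. Eq.~(\ref{d}) gives
\begin{equation}
(d_0,\ldots,d_{11})=(-1,0,0,1,1,1,1,0,0,-1,-1,-1).
\end{equation}
Eight of the twelve nodes have instantons with $|\Delta B|=1$. The familiar $\Delta B=3$ of the diagonal weak group appears only in the sum (\ref{fam}).

These instantons are not obviously negligible. The node coupling is $\alpha=2\alpha_3(4\,{\rm TeV})\simeq0.16$, so the action is $S=2\pi/\alpha\simeq40$ and the factor $S^6e^{-S}$ in the $SU(3)$ instanton density is about $2\times10^{-8}$. The limit on the operator mediating $p\to e^+\pi^0$ is about $10^{-31}\,{\rm GeV}^{-2}$ \cite{KMS}, or roughly $10^{-24}/(4\,{\rm TeV})^2$. The remaining factors depend on the unknown heavy spectrum and mixings, and we do not calculate a lifetime.

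\bigskip

One might hope to cure this by choosing another small quiver. The main result is that this cannot be done:

\medskip
\noindent\emph{In any abelian quiver satisfying the three requirements above, if every $d_j$ is divisible by 3 then}
\begin{equation}
n\le\tfrac14\,(c+3)^2 .
\label{bound}
\end{equation}

To prove it, write $\Delta_if(j)=f(j+a_i)-f(j)$. Since $a_1+a_2+a_3=2A_4$, expanding the eight terms gives
\begin{equation}
d_j=-(\Delta_1\Delta_2\Delta_3f)(j-A_4),
\label{third}
\end{equation}
which is the standard factorization of the character of ${\bf 4}-{\bf 4}^*$. So $\Delta_1\Delta_2\Delta_3f$ vanishes modulo 3, but by (\ref{fam}) it does not vanish identically.

The $a_i$ generate $\Gamma$. Indeed, the connected set $W\cup H$ lies in one coset of the subgroup they generate. Some fermion joins $W$ to $H$, so one $A_\mu$ lies in this subgroup, and therefore all four do. Some fermion joins $C$ to $W$, so $C$ lies in the same coset.

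Because $(c+3)^2\ge12c$, we may assume $n>3c$. It then suffices to find positive integers $m,X,Y$ with
\begin{equation}
n=mXY,\qquad c\ge m(X+Y-3),\qquad X\ge3 .
\label{XY}
\end{equation}
For then $n>3c$ gives $(X-3)(Y-3)>0$, so $Y>3$ and $c+3\ge mX+Y\ge2\sqrt n$.

Since $C$ is connected, it contains at least $c-1$ links. Relabel the $a_i$ so that at least $(c-1)/3$ nodes $j\in C$ have $j+a_3\in C$. Let $K$ be the subgroup generated by $a_1$ and $a_2$, and let $\ell$ be its index. The group $\Gamma/K$ is generated by $a_3$, which equals $2A_4$ modulo $K$, so $\ell$ is odd.

Let $m$ be the order of $\langle a_1\rangle\cap\langle a_2\rangle$, and call the cosets of this intersection in $K$ \emph{cells}. They form a grid $Z_q\times Z_r$ with $q$ columns, labelled by $x$, and $r$ rows, labelled by $y$. Here $a_1$ shifts $x$, $a_2$ shifts $y$, and $n=mqr\ell$.

We shall need the form of a function $\gamma:K\to\{-1,0,1\}$ which obeys $\Delta_1\Delta_2\gamma\equiv0$ (mod 3) and equals $-1$ on less than a third of $K$. The congruence gives
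\begin{equation}
\gamma(xa_1+ya_2)\equiv u(x)+v(y)\pmod 3 .
\end{equation}
A translation by an element of $\langle a_1\rangle\cap\langle a_2\rangle$ can be written as a shift of $x$ alone or of $y$ alone, so it changes $\gamma$ by a constant modulo 3. A nonzero constant would make all three values equally frequent. Thus $\gamma$ is constant on cells, and $u,v$ are functions on $Z_q,Z_r$. Let $N_\pm$ be the number of cells on which $\gamma=\pm1$.

If $u$ or $v$ is constant, then $\Delta_1\Delta_2\gamma=0$ exactly. Otherwise $q,r\ge2$ and there are two possibilities:

\begin{itemize}
\item One of the functions, say $u$, takes three values. Then three of the columns together contain exactly one $+1$ and one $-1$ in each row. Every other column contains a nonzero entry.

\item Both functions take two values. The grid then splits into a rectangle $I\times J$, the opposite rectangle $I^c\times J^c$, and the \emph{arms} $(I\times J^c)\cup(I^c\times J)$. The arms contain at least $q+r-2$ cells. With $I,J$ suitably chosen, $\gamma$ has one of three patterns:
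\begin{equation}
\begin{array}{l|ccc}
 & I\times J & \mbox{arms} & I^c\times J^c\\ \hline
\mbox{cross} & -1 & +1 & 0\\
\mbox{negative cross} & +1 & -1 & 0\\
\mbox{block} & -1 & 0 & +1
\end{array}
\end{equation}
For a block, $\Delta_1\Delta_2\gamma=0$ exactly.
\end{itemize}

\emph{Suppose first that $\ell=1$.} Take $\gamma=\Delta_3f$. It sums to zero, and equals $-1$ at the nodes $j\in C$ with $j+a_3\notin C$. There are at most $(2c+1)/3\le c<n/3$ of these, so the classification applies, and
\begin{equation}
N_+=N_-,\qquad 3mN_+\le2c+1,\qquad mN_+\le c.
\label{edges}
\end{equation}
Also $\Delta_1\Delta_2\gamma\ne0$. We show that $c\ge m(q+r-3)$ with $\max(q,r)\ge3$, which is (\ref{XY}).

For either kind of cross, $N_+=N_-\ge q+r-2$, and $N_+=N_-$ excludes $q=r=2$. If both $u$ and $v$ take three values, then three columns contain $r$ entries $+1$ and each other column contains at least one, so $N_+\ge q+r-3$.

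In the remaining case we may let $u$ take the values $0,1,2$ on $q_0,q_1,q_2$ columns and $v$ the values $0,1$ on $r_0,r_1$ rows, all five numbers being positive. The equality $N_+=N_-$ reads $q_1r_0+q_0r_1=q_2r_0+q_1r_1$. Hence $q_0=q_1+\lambda r_0$ and $q_2=q_1+\lambda r_1$ for some real $\lambda$, and
\begin{equation}
q=3q_1+\lambda r,\qquad N_+=q_1r+\lambda r_0r_1 .
\end{equation}
We have $\lambda>0$, because $\lambda(r^2-3r_0r_1)=qr-3N_+>0$. If $r=2$, then $N_+\ge(q+1)/2$ and (\ref{edges}) gives $c>3n/8$, contrary to $n>3c$. If $r\ge3$, then $r_0r_1\ge r-1\ge2r/3$, so
\begin{equation}
3N_+\ge2q+3q_1(r-2)\ge2q+3r-6,
\end{equation}
and (\ref{edges}) gives $c\ge m(q+r-3)$.

\emph{Suppose next that $\ell\ge3$.} For each integer $t$ define a layer $f_t(k)=f(k+ta_3)$, $k\in K$. Its number of color nodes, $|f_t|$, depends only on $t$ modulo $\ell$, and these numbers sum to $c$ over one period. Translate $C$ so that $s=|f_0|$ is the smallest. Then $s\le c/\ell<|K|/3$.

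Each $\gamma_t=f_t-f_0$ obeys $\Delta_1\Delta_2\gamma_t\equiv0$ and equals $-1$ at no more than $s$ nodes, so the classification applies. For each $t$,
\begin{equation}
N_+\ge N_-,\qquad s\ge mN_-,\qquad c\ge |f_t|+(\ell-1)s\ge mN_++(\ell-1)s .
\label{layers}
\end{equation}
Since $\Delta_1\Delta_2\Delta_3f\neq0$, there is a $\tau$ with $\Delta_1\Delta_2\gamma_\tau\ne0$. There are three cases.

\begin{itemize}
\item One of the functions for $\gamma_\tau$, say $u$, takes three values. Three columns contribute $\ell r$ to $N_++(\ell-1)N_-$, and each other column contributes at least 1. So $c\ge m(\ell r+q-3)$, which is (\ref{XY}) with $X=\ell r$, $Y=q$.

\item $\gamma_\tau$ is a cross or a negative cross, and $s\ge m\min(q,r)$. Say the minimum is $r$. For both patterns $N_+\ge q+r-2$, using $N_+\ge N_-$ for the second. So $c\ge m(\ell r+q-2)$, and (\ref{XY}) holds again.

\item $\gamma_\tau$ is a cross or a negative cross, and $s<m\min(q,r)$.
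\end{itemize}

In the third case every $\gamma_t$ has $N_-<\min(q,r)$. This excludes a complete row or column of $-1$'s, a three-valued $u$ or $v$, and a negative cross. Any $\gamma_t$ which takes the value $-1$ is therefore a cross or a block, and $\gamma_\tau$ is a cross.

Let $V$ be the set of nodes $k+ta_3$ such that $\gamma_t$ is a cross and $k$ lies in its rectangle $I\times J$. This is a nonempty subset of $W\cup H$. It misses $K$, because a cross layer has at least $m(q+r-2)>s$ color nodes. But $K$ contains nodes of $W\cup H$, and $W\cup H$ is connected. So some link joins a node $k+ta_3$ of $V$ to a node of $W\cup H$ outside $V$.

This link cannot be along $a_1$ or $a_2$, since such a step either stays in the rectangle or enters an arm, which consists of color nodes. It therefore leads to $k+t'a_3$ with $t'=t\pm1$. There $\gamma_{t'}(k)=-1$ and the node is outside $V$, so $\gamma_{t'}$ is a block whose rectangle $I'\times J'$ contains the cell of $k$.

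Now $f_0=1$ on $I'\times J'$, while $f_0=0$ on the arms of the cross. Hence $I'\subset I$ and $J'\subset J$, and so $f_{t'}=1$ on $I^c\times J^c$. Put $b=|I|\,|J|\ge1$. The two adjacent layers together contain at least $m(qr-b)$ color nodes, and each other layer contains at least $s\ge mb$. Thus
\begin{equation}
c\ge m(qr-b)+(\ell-2)mb\ge m(qr+\ell-3).
\end{equation}
This is (\ref{XY}) with $X=qr$, $Y=\ell$, and completes the proof of (\ref{bound}).

Equality occurs for $\Gamma=Z_9$ with $A_\mu=(2,4,4,8)$, $C=\{0,1,2\}$ and $W=\{3,4,5\}$. The only nonzero anomalies are then $d_4=3$ and $d_7=-3$. This example has the equal couplings of ordinary trinification.

\bigskip

Teravolt unification needs a much smaller fraction of color nodes. With a common node coupling $\alpha$ and the standard embedding of hypercharge, lowest-order matching at the scale $M$ gives
\begin{equation}
\frac1{\alpha_3}=\frac c\alpha,\qquad \frac1{\alpha_2}=\frac w\alpha,\qquad \frac1{\alpha_Y}=\frac{w+4h}{3\alpha},
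\end{equation}
and therefore
\begin{equation}
\rho\equiv\frac nc=1+\frac{3\,\alpha_3(M)}{4\,\alpha_{em}(M)} .
\end{equation}
For $\rho>4$, the bound (\ref{bound}) is equivalent to
\begin{equation}
c\ge2\rho-3+2\sqrt{\rho(\rho-3)} .
\end{equation}

We use the one-loop running of \cite{Z12}, namely $\alpha_3^{-1}=8.474+1.114L$ and $\alpha_{em}^{-1}=128.2-0.584L$ with $L=\ln(M/M_Z)$. At $M=4$ TeV it gives $\rho\simeq8.45$, close to the value for $c:w:h=2:5:10$. Then
\begin{equation}
c\ge28,\qquad \alpha=c\,\alpha_3(M)\ge2.2 .
\end{equation}
Ref.~\cite{Z12} normalizes hypercharge differently and takes $2:5:5$. In that case $\rho=6$, so $c\ge18$ and $\alpha\ge1.4$. More generally, $\rho\ge6$ for all $M$ up to about 700 TeV, and $\alpha$ cannot be appreciably below 1 anywhere in this range.

The bound itself does not involve the matching. It allows at most four nodes when $c=1$ and six when $c=2$, so the models of \cite{Z7,CF,Z12} all have $\nu=1$.

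\bigskip

Large quivers can nevertheless meet the criterion:

\medskip
\noindent\emph{For odd $p\ge7$ and odd $q\ge5$, and any integer $w$ with
\begin{equation}
6q-7\le w\le\tfrac12(p-5)(6q-7),
\label{range}
\end{equation}
there is a nonsupersymmetric quiver satisfying the three requirements, with $n=3pq$, $c=2p+3q$, $w$ weak nodes and $\nu=3$.}
\medskip

Take $\Gamma=Z_p\times Z_q\times Z_3$ with coordinates $(x,y,z)$. Let the $A_\mu$ be the four elements $\frac12(\epsilon_1,\epsilon_2,\epsilon_3)$ with $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$, where $A_4=\frac12(1,1,1)$. Halving is possible because $n$ is odd. No $A_\mu$ vanishes, and the $a_i$ are the three unit vectors.

Put $D=\{(0,0),(1,0)\}$ and $T=\{2,\ldots,q-1\}$. In the slice with given $x$, choose the color nodes $(y,z)$ as follows:
\begin{equation}
\begin{array}{l|l|l}
\mbox{slice} & \mbox{color nodes} & \mbox{number}\\ \hline
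x=-1 & D\cup(\{2\}\times Z_3) & 5\\
x=0 & (\{0,1\}\times\{1,2\})\cup(T\times\{0\}) & q+2\\
x=1 & (\{1\}\times Z_3)\cup(T\times\{1,2\}) & 2q-1\\
2\le x\le p-2 & D & 2
\end{array}
\end{equation}
The total is $2p+3q$. The color nodes in each slice with $x\ne0$ are connected, and these slices are joined along $(y,z)=(1,0)$. The first piece of slice 0 is linked to slice 1 at $(1,1)$, and the second to slice $-1$ at $(2,0)$. So $C$ is connected.

With $1_D$ the indicator of $D$, the table is equivalent to
\begin{align}
f={}&1_D+\delta_{x,-1}\,\delta_{y,2}+\delta_{x,0}\,(\delta_{y,0}+\delta_{y,1}+\delta_{z,0})\nonumber\\
&+\delta_{x,1}\,(1-\delta_{y,0}-\delta_{z,0})-3\,\delta_{x,0}\,1_D .
\end{align}
When the brackets are expanded, every term but the last is independent of some coordinate and drops out of (\ref{third}). The last term gives
\begin{equation}
d_j=-3\,\epsilon_1\epsilon_2\epsilon_3\quad\mbox{at}\quad j=\Bigl(\frac{p+\epsilon_1}2,\ \frac{q+1}2+\epsilon_2,\ \frac{3+\epsilon_3}2\Bigr)
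\label{eight}
\end{equation}
for the eight choices of signs, and $d_j=0$ elsewhere. Thus $\nu=3$.

To define $W$, consider the $3q-3$ lines of fixed $(y,z)$ other than $(0,0)$, $(1,0)$ and $(2,0)$. On each, choose an interval within $3\le x\le p-3$. On the line $(y,z)=(\frac{q+3}2,2)$ let its upper end be $x=\frac{p-1}2$. On all the others let it contain both $x=\frac{p\pm1}2$. Let $W$ be the union of these intervals, and let $H$ consist of all the remaining non-color nodes. Varying the lengths gives every $w$ in (\ref{range}).

The set $W$ contains all the nodes (\ref{eight}) except one with $d_j=-3$, so (\ref{fam}) holds. Each node has as many outgoing as incoming fermions, so the three net $(3,3^*,1)$'s come in complete families.

Any subset of a slice which contains the circle $z=1$ is connected, since every other node of the slice is linked to that circle. Applied to the slice $x=\frac{p-1}2$, this shows that $W$ is connected. It also applies to the parts of $H$ in slices $2$ and $p-2$, which are joined to each other by the line $(2,0)$. The rest of $H$ attaches to these two slices:

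\begin{itemize}
\item A node of $H$ with $3\le x\le p-3$ or $x=-1$ reaches one of them along its own line.
\item The part of $H$ in slice 1 is $(\{0\}\times Z_3)\cup(T\times\{0\})$. It is connected, and is linked to slice 2 at $(0,1)$.
\item In slice 0, the piece $D$ is linked to slice 1 at $(0,0)$, and the piece $T\times\{1,2\}$ to slice $-1$ at $(3,1)$.
\end{itemize}

So $H$ is connected. The ends of the intervals link $W$ to $H$, which completes the construction.

For every odd $q\ge5$, one of the numbers $(3q\pm1)/2$ is odd. Taking it for $p$ gives
\begin{equation}
n=\tfrac18\,(c^2-1),
\end{equation}
so (\ref{bound}) is within a factor of two of optimal at large $c$. We have not determined the best constant between $1/8$ and $1/4$. Two members of the class are
\begin{equation}
\begin{array}{c|c|c}
\Gamma & (c,w,h) & c:w:h\\ \hline
Z_{11}\times Z_9\times Z_3 & (49,124,124) & 2:5.06:5.06\\
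Z_{15}\times Z_{13}\times Z_3 & (69,172,344) & 2:4.99:9.97
\end{array}
\end{equation}
The first reproduces the ratios of \cite{Z12}. The second gives $\sin^2\theta=1/4$ and $\alpha_3/\alpha_2=2.49$, to be compared with the running values $0.250$ and $2.48$ at 4 TeV. Both are strongly coupled, as the bound demands, so their matching conditions may have large corrections. As in the earlier models, the symmetry breaking is permitted by the scalar content and has not been derived from a potential. The $Z_9$ is independent of the coupling, and it allows every mass operator contemplated in \cite{PHF2006}.

The $Z_9$ also bears on gravity, which in \cite{PHF2006} was left free to destabilize the proton. As many fermion arrows enter $C$ as leave it, so the charges $3B=+1$ and $3B=-1$ occur equally often. The cubic and gravitational anomalies therefore vanish, and the mixed anomalies $3d_j$ vanish modulo 9. The $Z_9$ can then be gauged, in which case gravitational effects respect it as well \cite{KW,IR}. Proton decay and neutron--antineutron oscillation are forbidden, and baryon number changes only in multiples of three.

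Our conclusion is that the generalized baryon number can make the proton exactly stable in teravolt unification, but that in abelian quivers it does so only with many color nodes and strong coupling. In the weakly coupled models, instantons leave no part of it which could protect the proton. Such models need either a different symmetry, which our argument does not exclude, or a calculation showing that the instanton-induced decay is slow enough.

\end{document}
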